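\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Floating of Extended States in a Magnetic Field:\\ Proof of an Exact Law for Saddle Point Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate, with proof, the extended states of two-dimensional electrons in a magnetic field and a smooth random potential whose saddle points form a network. In two adiabatic regimes, where the disorder may far exceed the Landau level spacing, they lie in narrow windows at $E_n=(n+\frac12)\hbar\langle\Omega\rangle$. Here $\Omega$ is the oscillation frequency at a saddle point. Each window carries Chern number one, and all states between windows are localized. For sign-symmetric disorder, high extended states float up by arbitrarily many level spacings when the saddles are nearly symmetric, but {\em sink} when they are not. For elongated saddles, even the lowest extended state floats up by an arbitrarily large factor. The limit $B\to0$ at fixed potential is not settled here.
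\end{abstract}

\maketitle

Where do the current carrying states of a two-dimensional electron gas go when disorder overwhelms the Landau level spacing? At high field they sit near $(n+\frac12)\hbar\omega_c$, while scaling theory leaves no room for them at $B=0$ \cite{gang}. Khmelnitskii and Laughlin proposed that they float up in energy \cite{kl}. Yang and Bhatt \cite{yb} supported this picture by computing Chern numbers in small tight binding samples and extrapolating to the continuum. Other simulations have been read both for and against it \cite{num}. Analytical work has concentrated on the onset of the effect \cite{sr,hy,fogler}. Haldane and Yang \cite{hy} found an upward shift proportional to $(n+\frac12)/B^3$. Fogler \cite{fogler} carried the calculation to lower fields and found that the relative shift remains small. Both take the percolation picture of localization as given.

A second question is whether floating can be proved. Localization away from the Landau levels is known in strong fields \cite{ch}, and Germinet, Klein and Schenker proved that delocalization occurs near each level \cite{gks}. Their windows are centered on the unperturbed levels, so they cannot detect a shift. A recent preprint \cite{openai} asserts pure point spectrum for the lattice Anderson model at $B=0$ and any disorder. It does not locate extended states in a field, and we do not use it. We know of no earlier proof of floating for a smooth random potential.

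In this paper we prove a formula for the energies of the extended states in a continuum model. It holds to all orders in Landau level mixing, and covers shifts much larger than $\hbar\omega_c$. The landscape is the one underlying the network model \cite{cc}, but we treat the full Schr\"odinger operator with all its Landau levels. The association of extended states with saddle point energies comes from Refs.~\cite{cc,hy}, and the solution of a single saddle from Ref.~\cite{fh}. We also use guiding center averaging \cite{avg}, percolation barriers \cite{ch}, and the argument that a jump of the Hall conductance forces delocalization \cite{gks}.

In units $\hbar=m=\omega_c=1$, the Hamiltonian is
\begin{equation}
H=\tfrac12\left[p_x^2+(p_y-x)^2\right]+\lambda U({\bf r}),\qquad {\bf r}=(r_1,r_2)=(x/d_x,\;y/d_y),
\end{equation}
with
\[
U=U_0+\sum_j v_ju_j .
\]
The index $j$ runs over the bonds of a square lattice placed periodically in the ${\bf r}$ plane, parallel or diagonal to the axes. The $v_j$ are independent and uniform on $[-v_0,v_0]$. The $u_j\ge0$ are a periodic family of smooth, compactly supported functions with $\sum_ju_j=1$. The background $U_0$ is independent of the $v_j$. It may depend, by a periodic rule of finite range, on independent and identically distributed pairs $(a_j,b_j)$ from a compact subset of $(0,\infty)^2$. We assume that $U$ and each of its derivatives are uniformly bounded, and that for some $\rho>0$ the following hold.

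(a) Within distance $2\rho$ of the midpoint ${\bf r}_j$ of bond $j$, we have $u_j=1$ and
\[
U=v_j+\tfrac12(a_jt^2-b_js^2),
\]
where $s,t$ are the two components of ${\bf r}-{\bf r}_j$ in some fixed order.

(b) The ends of bond $j$ are joined by a {\em valley} path, and those of its dual bond by a {\em ridge} path, both of bounded length. Within distance $\rho$ of ${\bf r}_j$ they follow the $s$ and $t$ axes, respectively. Elsewhere $U\le-2v_0$ on the valley path and $U\ge2v_0$ on the ridge path.

The classical percolation threshold of such a potential is zero. Let $\alpha_j$ and $-\beta_j$ be the curvatures of $\lambda U$ at saddle $j$, measured in the coordinates $x,y$. The oscillation frequency there solves $(\Omega^2-\alpha_j)(\Omega^2+\beta_j)=\Omega^2$, so that \cite{fh}
\begin{equation}
\Omega_j^2=\tfrac12\left[1+\alpha_j-\beta_j+\sqrt{(1+\alpha_j-\beta_j)^2+4\alpha_j\beta_j}\,\right].
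\label{omega}
\end{equation}
With $\langle\cdots\rangle$ the disorder average, define
\begin{equation}
E_n=(n+\tfrac12)\langle\Omega_j\rangle\quad(n\ge0),\qquad E_{-1}=-\infty .
\label{law}
\end{equation}
We also write $h=1/(d_xd_y)$, $\mu=\lambda/d_x^2$ and $\lambda_0=1/(4\sup|U|)$. For $\lambda\le\lambda_0$ the Landau gaps are open.

We call an energy {\em localized} if it lies in an open interval $J$ such that, for every $k$,
\begin{equation}
\Big\langle\sup_{|f|\le1}\|1_{\bf r}f(H)1_J(H)1_{\bf 0}\|_2^2\Big\rangle\le C_k(1+|{\bf r}|)^{-k}.
\label{loc}
\end{equation}
Here $1_{\bf r}$ projects on the period cell at ${\bf r}$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. This is strong dynamical localization. Any other energy is called {\em extended}.

{\em Theorem.} Let $\lambda\ge\lambda_0$, and assume one of the following.

(I) {\em Isotropic scaling.} Here $d_x=d_y$, $0<\kappa<\frac14$ is fixed, $\mu\le h^{2\kappa}$, and $h$ is small enough. Put $w=\mu h^{-\kappa}$ and $n_*=\lfloor c/h\rfloor$, where $c>0$ depends only on the law of $U$.

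(II) {\em Elongated saddles.} All $t$ axes point along $x$, $\partial_1^2U\ge-\frac12$, and $\mu\le1$. The numbers $n_*$ and $w>0$ are arbitrary, $d_x$ is large enough, and $d_y$ is large enough given $d_x$.

Then for $0\le n\le n_*$, every energy in $[E_{n-1}+w,\,E_n-w]$ is localized, and the Hall conductance there is $ne^2/2\pi\hbar$. For $n<n_*$, the window $|E-E_n|<w$ contains an extended energy.

Two examples show what this means. In both, $F$ is smooth, even, of period 1, and strictly increasing on $[0,\frac12]$, and $v_0$ is small.

For (I), take $F(t)=t^2/2$ near $0$, with $F(\frac12-t)=F(\frac12)-F(t)$. Start from $F(r_1)-F(r_2)$, and near each saddle use a cutoff function to interpolate to $\frac12(a_jt^2-b_js^2)$. Let the cutoffs, and likewise the $u_j$, be translates of one function. If $(a,b)$ and $(b,a)$ have the same law, then $-U$ has the law of a translate of $U$, so the disorder is sign-symmetric. Expanding Eq.~(\ref{omega}) gives
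\begin{equation}
E_n-(n+\tfrac12)=(n+\tfrac12)\left[\frac{\mu^2}{8}\langle6ab-a^2-b^2\rangle+O(\mu^3)\right].
\label{shift}
\end{equation}
The extended states float if $a/b$ always lies strictly between $3-2\sqrt2$ and $3+2\sqrt2$. They sink if it always lies strictly outside this range. Choose $\mu=h^{2\kappa}$, so that $\lambda\to\infty$ as $h\to0$. For $n$ of order $1/h$, the shift is then of order $h^{4\kappa-1}\to\infty$ level spacings, while the window shrinks as $h^\kappa$.

For (II), take $F(t)=at^2/2$ near $0$ and $F''\ge-\frac14$. Any $a$ is possible if the quadratic region is narrow. Let $U_0$ be $F(r_1)-F(r_2)$ plus small bumps of sign $(-1)^{i+k}$ at the points $(i+\frac12,k+\frac12)$. The negative bumps are the vertices of a diagonal lattice, and the positive ones are those of its dual. The saddles ${\bf r}_j$ are the integer points. Valley paths follow the lines $r_2\in\mathbb Z+\frac12$ and $r_1\in\mathbb Z$, and ridge paths follow $r_1\in\mathbb Z+\frac12$ and $r_2\in\mathbb Z$. This potential has zero mean. As $d_y\to\infty$, Eq.~(\ref{law}) becomes, in ordinary units,
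\begin{equation}
E_n=(n+\tfrac12)\hbar\sqrt{\omega_c^2+\omega_0^2},\qquad \omega_0^2=\mu a\,\omega_c^2 .
\label{strong}
\end{equation}
As the disorder is turned up to $\mu=1$, the extended states rise from their Landau levels by the factor $\sqrt{1+a}$, each keeping its Chern number. For large $a$ the lowest one passes any prescribed Fermi energy, and the system becomes an insulator.

We now give the proof. Percolation first supplies closed circuits of saddles. We show that these act as quantum barriers, pass to infinite volume, and then compute the Hall conductance.

Fix $n\le n_*$ and $E\in[E_{n-1}+w,E_n-w]$. Energies below the spectrum are trivial, so we may take $|E|\le C/h$. In (II) we may assume $w\le\min(\frac14,\lambda_0v_0)$. Let $\Lambda_L$ be the centered square of side $L$. We take $L\simeq h^{-K}$, a multiple of six periods, with $K$ a large constant. An operator is {\em negligible} if its norm can be made smaller than any given power of $h$, by expanding to high enough order and taking $h$ small. In (II), $h\to0$ at fixed $d_x$. All estimates are uniform in the allowed $\lambda$, $n$ and $E$.

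Give saddle $j$ the levels
\[
{\cal E}_j(m)=\lambda v_j+(m+\tfrac12)\Omega_j .
\]
Equation (\ref{omega}) implies $1+\alpha_j-\beta_j\le\Omega_j^2\le1+\alpha_j$, and hence $|\Omega_j-1|\le C\lambda/d_x^2$. For small $c$ in (I), or large $d_x$ in (II), it follows that
\begin{equation}
(m+\tfrac12)|\Omega_j-1|\le\lambda v_0/4\qquad(m\le3n_*+3).
\label{small}
\end{equation}
Because $v_j$ is uniform, we then have exactly
\begin{equation}
{\rm Prob}[{\cal E}_j(m)\ge E_m-\tfrac w2]={\rm Prob}[{\cal E}_j(m)\le E_m+\tfrac w2]=\frac12+\frac{w}{4\lambda v_0}
\end{equation}
for $m\le n_*$. The events are independent for different $j$, and $w/\lambda\ge h$.

For bond percolation at $p<\frac12$, the mean cluster size $N_p$ is at most a fixed negative power of $\frac12-p$. Moreover, a given cluster has $k>N_p^2$ or more sites with probability at most $2\exp(-k/2N_p^2)$ \cite{perc}. For large $K$, planar duality therefore gives the following event with probability at least $1-1/L$. The annulus $\Lambda_{0.6L}\setminus\Lambda_{0.5L}$ contains two circuits around the origin:
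\begin{equation}
\begin{aligned}
&\Gamma_+\ \text{of ridge paths, all with }{\cal E}_j(n)\ge E+w/2,\\
&\Gamma_-\ \text{of valley paths, all with }{\cal E}_j(n-1)\le E-w/2 .
\end{aligned}
\label{circ}
\end{equation}
For $n=0$ only $\Gamma_+$ is needed. We work on this event.

To turn the circuits into barriers, introduce the cyclotron variables $\xi=x-p_y$, $\eta=p_x$ and the guiding center $Z=(X,Y)=(p_y/d_x,\,(y-p_x)/d_y)$. The only nonzero commutators are $[\xi,\eta]=i$ and $[Y,X]=ih$, and
\begin{equation}
H=H_0+\lambda U(X+\xi/d_x,\;Y+\eta/d_y),\qquad H_0=\tfrac12(\xi^2+\eta^2),
\label{gc}
\end{equation}
in Weyl ordering. A hat will denote Weyl quantization. We use the Moyal expansion and the Calder\'on--Vaillancourt norm bound in their standard forms \cite{semi}. Fix smooth cutoffs $\Phi(Z)$ and $\Psi(Z)$. The first equals 1 on $\Lambda_{0.4L}$ and is supported in $\Lambda_{0.45L}$. The second equals 1 on $\Lambda_{0.65L}$ and is supported in $\Lambda_{0.7L}$.

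{\em Lemma.} Let $p(Z)$ be a constant self-adjoint operator on some Hilbert space, plus a self-adjoint term that is bounded with all its derivatives. Let $\delta\le1$ satisfy $h/\delta^2\le Ch^\kappa$ for some fixed $\kappa>0$. Let $\chi(Z)$ be a scalar function equal to 1 on $\Lambda_{0.48L}$ and to 0 outside $\Lambda_{0.62L}$, with $|\partial^k\chi|\le C_k\delta^{-k}$. Suppose that on the support of $\nabla\chi$,
\begin{equation}
\|p^{-1}\|\le C/\tau,\qquad \tau=\delta^2+\delta\|\nabla p\| .
\label{ell}
\end{equation}
If $\epsilon$ is at least a fixed power of $h$, then $(1-\hat\Psi)(\hat p-i\epsilon)^{-1}\hat\Phi$ is negligible.

To prove this, let ${\cal S}$ be the class of symbols supported where $\nabla\chi$ is, with $k$th derivatives $O(\delta^{-k})$. On that support, $\|\partial^kp\|\le C_k\tau\delta^{-k}$ for $k\ge1$. Together with Eq.~(\ref{ell}), this gives $\|\partial^k(p-i\epsilon)^{-1}\|\le C_k\tau^{-1}\delta^{-k}$.

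For $\phi\in{\cal S}$, the Moyal product of $p-i\epsilon$ with $(p-i\epsilon)^{-1}\phi$ has leading term $\phi$. Its $k$th term lies in $(h/\delta^2)^k{\cal S}$, and the remainder after $k$ terms is $O(h^k\delta^{-k-2})$. The symbol of $[\hat p,\hat\chi]$ lies in ${\cal S}$ up to a negligible error. Repeated division therefore yields a symbol $\psi\in\delta^{-2}{\cal S}$ with
\[
[\hat p,\hat\chi]=(\hat p-i\epsilon)\hat\psi+\text{negligible}.
\]
Put $G=(\hat p-i\epsilon)^{-1}$. Since $\hat\chi G-G\hat\chi=G[\hat p,\hat\chi]G$, we get $G\hat\chi=(\hat\chi-\hat\psi)G$ up to a negligible error. By disjointness of supports, $(1-\hat\chi)\hat\Phi$ and $(1-\hat\Psi)(\hat\chi-\hat\psi)$ are negligible. The Lemma follows.

Set $\epsilon=L^{-27}$ and $R=(H-E-i\epsilon)^{-1}$. We next construct, in each regime, a unitary $T$ such that
\begin{equation}
(1-\hat\Psi)\,TRT^\dagger\,\hat\Phi\quad\text{is negligible.}
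\label{bar}
\end{equation}
By the {\em cutoff of a circuit at scale $\delta$} we mean the indicator of the points about which it winds, mollified over a distance $\delta$.

In regime (I) many Landau levels cross the energy $E$, so we first decouple them. With $\zeta=\sqrt h\,(\xi,\eta)$ and $I=|\zeta|^2/2$, the symbol of $hH$ is $I+\mu U(Z+\zeta)$. Let ${\cal B}$ be the class of symbols in $(\zeta,Z)$ that are bounded with all derivatives. Write $\{f,g\}$ for the symbol of $(i/h)[\hat f,\hat g]$. This bracket preserves ${\cal B}$, and $\{I,f\}$ is exactly the derivative of $f$ along the rotation of $\zeta$. Let $f_\theta$ be the rotated symbol and $\bar f$ its angular average. Integration by parts gives
\begin{equation}
\{I,S_f\}=f-\bar f,\qquad S_f=\frac1{2\pi}\int_0^{2\pi}(\theta-\pi)f_\theta\,d\theta\in{\cal B}.
\label{hom}
\end{equation}

Take $T=\exp(i\hat S/h)$ with $S=\sum_{k=1}^M\mu^kS_k$, and expand $ThHT^\dagger$ in repeated commutators. The coefficient of $\mu^k$ is $f_k-\{I,S_k\}$. Here $f_1=U(Z+\zeta)$, and $f_k\in{\cal B}$ is built from brackets of earlier terms. Choose $S_k=S_{f_k}$. The Taylor remainder is an integral of unitary conjugates of an $(M+1)$-fold commutator, so its norm is $O(\mu^{M+1})$. Hence
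\begin{equation}
THT^\dagger=H_0+\lambda\hat g+O(\mu^{M+1}/h),\qquad g=\sum_{k=1}^M\mu^{k-1}\bar f_k .
\end{equation}
The error is negligible because $\mu\le h^{2\kappa}$ and $M$ is arbitrary.

The operator $\hat g$ commutes with $H_0$. In Landau level $m$ we are left with the scalar symbol
\[
\varepsilon_m(Z)=m+\tfrac12+\lambda\langle m|\hat g(Z)|m\rangle ,
\]
where only $\zeta$ has been quantized. The matrix element and its derivatives are bounded uniformly in $m$.

For $m\le3c/h$, the state $|m\rangle$ is concentrated in the phase space disc $|\zeta|<3\sqrt c$, up to negligible errors. There $g=U(Z)+O(\sqrt c)+O(\mu)$. For small $c$, therefore,
\begin{equation}
|\varepsilon_m(Z)-m-\tfrac12-\lambda U(Z)|\le\lambda v_0/4 .
\label{far}
\end{equation}

Near a saddle we can be exact. The region $|Z-{\bf r}_j|+|\zeta|<2\rho$ is invariant under rotation of $\zeta$, and $U(Z+\zeta)$ is quadratic on it. Each term of the Moyal expansion is local, and for quadratic symbols the bracket is the Poisson bracket. By induction on $k$, the symbols $S_k$ and $f_k$ agree in this region, up to negligible errors, with those of the purely quadratic classical problem. Rotation invariance excludes terms mixing $\zeta$ and $Z$, so there
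\[
g=v_j+\gamma_jI+q_j(Z-{\bf r}_j).
\]
Here $q_j$ is a quadratic form whose coefficients are within $O(\mu)$ of those of $\frac12(a_jt^2-b_js^2)$.

In the quadratic problem the transformation is linear and canonical, so it preserves the normal frequencies. The one near 1 is simple. It follows that $1+\mu\gamma_j=\Omega_j+O(\mu^{M+1})$. Choosing $3\sqrt c<\rho$, we obtain
\begin{equation}
\varepsilon_m(Z)={\cal E}_j(m)+\lambda q_j(Z-{\bf r}_j)+\text{negligible},\qquad|Z-{\bf r}_j|\le\rho .
\label{near}
\end{equation}

Now $q_j\ge0$ on the $t$ axis and $q_j\le0$ on the $s$ axis. Combine Eq.~(\ref{near}) near the saddle with Eqs.~(\ref{small}), (\ref{far}) and assumption (b) away from it. Up to negligible errors, $\varepsilon_m\ge{\cal E}_j(m)$ on the whole ridge path, and $\varepsilon_m\le{\cal E}_j(m)$ on the whole valley path. Since ${\cal E}_j(m)$ increases with $m$, Eq.~(\ref{circ}) gives
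\begin{equation}
\varepsilon_m\ge E+w/3\ \text{ on }\Gamma_+\ (m\ge n),\qquad
\varepsilon_m\le E-w/3\ \text{ on }\Gamma_-\ (m<n).
\end{equation}
For $m>3c/h$ the first inequality holds everywhere, because $E\le2c/h$ and $\lambda\ll1/h$.

Thus, for each $m$, one of the symbols $p=\pm(\varepsilon_m-E)/\lambda$ is at least $\Delta=h^{1-\kappa}/3$ on a circuit. To reach the hypothesis of the Lemma we push this circuit uphill. Let $D\ge1$ bound the Hessian of $p$, and put $\delta^2=\Delta/9D$. Move each point $Z$ of the circuit to $Z+\nabla p(Z)/D$, and write $N=|\nabla p(Z)|$. Within distance $\delta$ of the new point, Taylor's formula gives
\begin{equation}
p\ge\Delta+\frac{N^2}{2D}-2N\delta-\frac{D\delta^2}{2}\ge\frac\Delta2+\frac{N^2}{4D},\qquad|\nabla p|\le2N+D\delta .
\end{equation}
So Eq.~(\ref{ell}) holds for the cutoff of the moved circuit at scale $\delta$, and $h/\delta^2=O(h^\kappa)$. The Lemma applies uniformly in $m$. Taking the direct sum over $m$ proves Eq.~(\ref{bar}) in regime (I).

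In regime (II) we take $T=1$, and regard Eq.~(\ref{gc}) as a symbol in $Z$ with values in operators on functions of $\xi$. This symbol differs from
\begin{equation}
H_Z=\tfrac12\eta^2+W(\xi),\qquad W(\xi)=\tfrac12\xi^2+\lambda U(X+\xi/d_x,Y),
\end{equation}
by an operator that is $O(1/d_y)$ relative to $H_0$. We have $\frac12\le W''\le C$ and $|W'''|\le C/d_x$, with $C$ independent of $d_x$. The low eigenfunctions thus have bounded moments about the unique minimum $\xi_*$ of $W$. By the min-max principle, the eigenvalues of $H_Z$ with $m\le n_*+1$ are
\begin{equation}
\varepsilon_m(Z)=W(\xi_*)+(m+\tfrac12)\sqrt{W''(\xi_*)}+O(1/d_x).
\label{harm}
\end{equation}
For large $d_x$ they are at least $\frac12$ apart. They are therefore smooth in $Z$, with bounded derivatives.

Move each point ${\bf r}$ of $\Gamma_+$ to $Z=(r_1+\mu\partial_1U({\bf r}),\,r_2)$. Then $X+\xi_*/d_x=r_1$, so $W(\xi_*)\ge\lambda U({\bf r})$ and $W''(\xi_*)=1+\mu\partial_1^2U({\bf r})$. On $\Gamma_-$ take $Z={\bf r}$ and use $W(\xi_*)\le W(0)=\lambda U({\bf r})$. Near the saddle, $\xi_*=0$ on this path.

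In both cases, $\sqrt{W''(\xi_*)}=\sqrt{1+\mu a_j}=\Omega_j+O(d_y^{-2})$ near saddle $j$. Away from it, the margin $\lambda v_0$ in (b) exceeds the change in the second term of Eq.~(\ref{harm}), which is $O((n_*+1)\lambda/d_x^2)$. Hence $\varepsilon_n\ge E+w/3$ on the moved $\Gamma_+$, and $\varepsilon_{n-1}\le E-w/3$ on $\Gamma_-$.

Let $\chi_\pm$ be the cutoffs of these two circuits. Take their scale $\delta$ independent of $h$, and so small that the two inequalities hold with $w/4$ on the supports of $\nabla\chi_\pm$. Let $\vartheta$ be a smooth function of $\varepsilon_n(Z)-E$, equal to 1 below $\frac18$ and to 0 above $\frac14$. Put
\[
\chi=\vartheta\chi_++(1-\vartheta)\chi_- ,
\]
or $\chi=\chi_+$ if $n=0$. On the support of $\nabla\chi$ there are three cases.
\begin{itemize}
\item If $\varepsilon_n-E<\frac18$, then $\chi=\chi_+$ locally. So $\varepsilon_n\ge E+w/4$, while $\varepsilon_{n-1}\le E-\frac38$.
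\item If $\varepsilon_n-E>\frac14$, then $\chi=\chi_-$ locally. So $\varepsilon_{n-1}\le E-w/4$.
\item Otherwise, $\varepsilon_n\ge E+\frac18$ and $\varepsilon_{n-1}\le E-\frac14$.
\end{itemize}
In each case $E$ is at least $w/4$ from the spectrum of $H_Z$. For large $d_y$ the full symbol of $H-E$ then has a bounded inverse there. The Lemma gives Eq.~(\ref{bar}) in regime (II).

We now return to real space, where the two regimes can be treated together. Let $1_{\rm in}$ project on ${\bf r}\in\Lambda_{L/3}$, and $1_{\rm out}$ on ${\bf r}\notin\Lambda_{0.8L}$. Take a smooth compactly supported $f$ equal to 1 on $[E-1,E+1]$, and write
\[
R=f(H)Rf(H)+[1-f(H)^2]R .
\]
Both $f(H)$ and the second term are smooth functions of $H$. By the Combes--Thomas and Helffer--Sj\"ostrand formulas, their matrix elements between regions a distance $D'$ apart are $O((h^{-C}/D')^k)$ for every $k$ \cite{kernel}. For large $K$ this is negligible when $D'\ge L/120$.

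Next, $1_{X>s+L/40}\,Tf(H)\,1_{r_1<s}$ is negligible for every $s$. To see this, divide the distance into three equal parts.
\begin{itemize}
\item The operator $f(H)$ does not carry $r_1$ across one part, as just noted.
\item The variables $X$ and $r_1$ commute and differ by $\xi/d_x$, while $\|\xi^kf(H)\|\le C_kh^{-Ck}$ since $U$ is smooth. This accounts for the second part.
\item Conjugation by $e^{i\theta X}$ translates the symbol $S$ by $h\theta$. All repeated commutators of $X$ with $T$ are therefore bounded, so $T$ does not carry $X$ across the third part.
\end{itemize}
The same holds in the other three directions. Splitting the cutoffs into pieces supported in half planes, we find that $(1-\hat\Phi)Tf(H)1_{\rm in}$ and $\hat\Psi Tf(H)1_{\rm out}$ are negligible. With Eq.~(\ref{bar}), this shows that $1_{\rm out}R1_{\rm in}$ is negligible.

Let $R_\Lambda$ be the Dirichlet resolvent in a square $\Lambda$, and let $1_{\partial\Lambda}$ project on a belt of unit width at its boundary. Call $\Lambda=\Lambda_L$, or a translate of it, {\em good} if
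\begin{equation}
\|1_{\partial\Lambda}R_\Lambda(E)1_{\Lambda_{L/3}}\|\le L^{-12}.
\end{equation}
We need Wegner's estimate \cite{wegner} in the form
\begin{equation}
{\rm Prob}\left[\|R_{\Lambda_L}(E)\|\ge1/u\right]\le h^{-C}uL^4\qquad(0<u<\tfrac12).
\label{weg}
\end{equation}
To derive it, let $\varphi$ rise smoothly from $-1$ to $0$ across $[E-2u,E+2u]$, with slope at least $1/4u$ on $[E-u,E+u]$. Since $\sum_ju_j=1$, the number of eigenvalues in the latter interval is at most $(4u/\lambda)\sum_j\partial_{v_j}{\rm Tr}\,\varphi(H_\Lambda)$. Integrate each of the $O(L^2)$ terms over $v_j$. The result is bounded using the number of eigenvalues below $E+1$, which is at most $h^{-C}L^2$.

Apply the resolvent identity with a smooth spatial cutoff that falls from 1 to 0 between $\Lambda_{0.85L}$ and $\Lambda_{0.9L}$. It shows that $1_{\partial\Lambda}R_\Lambda(E+i\epsilon)1_{\rm in}$ is negligible. By Eq.~(\ref{weg}), $\|R_\Lambda(E)\|\le L^7$ except with probability $L^{-2}$. Removing $i\epsilon$ then costs at most $\epsilon L^{14}=L^{-13}$. The probability $\pi_L$ that the square is not good is thus at most $2/L$.

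This bound propagates to all larger scales by the usual induction \cite{gk}. We repeat it to show that constants of size $h^{-C}$ do no harm. Let $L'=QL$, with $Q$ a large fixed odd integer. Cover $\Lambda_{L'}$ with squares of side $L$ on a grid of spacing $L/3$. Separated squares are independent. Hence, except with probability $C\pi_L^2+CL^{-2}$, all bad squares lie inside one square of side $7L$, and both this square and $\Lambda_{L'}$ have resolvent norm at most $L'^7$.

Now iterate the geometric resolvent inequality, whose constant is at most $h^{-C}$. A step across a good square gives a factor $L^{-11}$. A step out of the bad region costs at most $L^8$, and is more than compensated by the good step that follows. For large $Q$, at least two further good steps are needed to reach the boundary. The resulting bound is $Q^2L^{-22}L'^7\le L'^{-12}$. Hence $\pi_{L'}\le C\pi_L^2+CL^{-2}\le2/L'$, and $\pi_L\to0$ along the sequence of scales.

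We can now invoke the bootstrap theorem of Germinet and Klein \cite{gk}, which applies to Landau Hamiltonians \cite{gks}. For a bounded ergodic potential of finite range obeying a Wegner bound proportional to $uL^4$, it states the following. If squares are good with probability above $1-841^{-2}$ at arbitrarily large scales, with any decay exponent above 4 in place of our 12, then Eq.~(\ref{loc}) holds near $E$. Its constants depend only on the starting scale and on the constants in these inputs. So $E$ is localized, uniformly in $\lambda$.

It remains to find the Chern numbers. Let $P$ be the Fermi projector. The Hall conductance in units of $e^2/2\pi\hbar$ is, up to the sign convention, $2\pi i$ times the trace per unit area of $P[[x,P],[y,P]]$. When the kernel of $P$ decays as in Eq.~(\ref{loc}), this is an absolutely convergent sum over cells and is an integer. It equals $n$ if $\sup|\lambda U|<\frac12$ and the Fermi energy lies in the gap above $n$ Landau bands \cite{bes,gks}.

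At a localized energy $P$ has this decay, since it is a smooth function of $H$ plus a term of the form $f(H)1_J(H)$. Furthermore, a fixed energy is almost surely not an eigenvalue. This follows by spectral averaging over each $v_j$ \cite{ch94}, because $\sum_ju_j=1$. Each term of the sum over cells is therefore continuous in $(E,\lambda)$. By dominated convergence, the integer is constant along any path on which Eq.~(\ref{loc}) holds locally uniformly.

One such path runs across a plateau at fixed $\lambda$. Another lowers $\lambda$ to $\lambda_0$ while keeping $E=n\langle\Omega_j\rangle$, in the middle of the plateau. At its end, $|E-n|\le\frac1{16}$ by Eq.~(\ref{small}), while the spectrum lies within $\frac14$ of the half integers. The Hall conductance on the plateau is thus $n$. If the window around $E_n$ were entirely localized, the values $n$ and $n+1$ on its two sides would have to agree. It therefore contains an extended energy, and the Theorem is proved.

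Equation (\ref{shift}) has the $(n+\frac12)/B^3$ dependence found by Haldane and Yang \cite{hy}, but its sign is not fixed. The difference can be traced. For a potential $V$, their effective potential contains the terms
\[
-\tfrac12|\nabla V|^2+\tfrac38(n+\tfrac12)\left[(V_{xx}-V_{yy})^2+4V_{xy}^2\right].
\]
At a saddle the first term vanishes and the second equals $\frac38(n+\frac12)(\alpha+\beta)^2>0$, which suggests that the shift is always upward. This potential, however, must still be projected on level $n$. Projection adds $\frac12(n+\frac12)$ times its Laplacian, so the first term contributes $-\frac12(n+\frac12)(\alpha^2+\beta^2)$, which is of the same order. The sum is $\frac18(n+\frac12)(6\alpha\beta-\alpha^2-\beta^2)$, in agreement with Eq.~(\ref{shift}). For symmetric saddles the shift is one third of the unprojected value, and for very asymmetric ones it is reversed. There is no conflict with the positive average that Fogler obtained for isotropic Gaussian disorder \cite{fogler}.

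The result has definite limits. It concerns potentials satisfying (a) and (b), in adiabatic regimes. In (I) the relative shift is small, and for $\mu=h^{2\kappa}$ it exceeds the window only when $n\gg h^{-3\kappa}$. In (II) the relative shift is arbitrarily large. There it is the zero point energy of the constrictions, familiar from point contacts \cite{fh}, and the geometry is chosen according to the range of disorder to be covered. We have not proved that $E_0\to\infty$ as $B\to0$ for one fixed potential, as conjectured in Refs.~\cite{kl,yb}. Nor have we shown that each window holds a single critical energy, or determined the localization length exponent.

To summarize, for smooth saddle point networks the extended states form a ladder with spacing $\hbar\langle\Omega\rangle$ in place of $\hbar\omega_c$. Each rung carries Chern number one, and all states between the rungs are localized. This proves that floating occurs in a continuum model and that it can be arbitrarily large. It also shows that, for sign-symmetric disorder, the direction of the shift depends on the shape of the saddles.

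\end{document}
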